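\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{mainteo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\gain}{\operatorname{gain}}

\title{Dehn filling of all chain links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the non-hyperbolic Dehn fillings, partial ones included, of the complement of every chain link, with any number of components and any twisting. Up to blow-ups and blow-downs, such a filling belongs to one of three elementary families, or to a two-parameter family on the minimally twisted 8-chain, or to Martelli's list for the minimally twisted 7-chain. The reduction to this list uses no computer. Two consequences are:
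\begin{itemize}
\item On a chain link with at least 8 components, every surgery with no coefficient in $\{\infty,0,\pm1,\pm2\}$ is hyperbolic, and the number 8 is optimal;
\item The non-hyperbolic fillings of all orientable once-punctured torus bundles are determined as well.
\end{itemize}
\noindent MSC (2020): 57K32 (primary), 57K10, 57K30 (secondary).
\end{abstract}

A \emph{chain link} is a necklace of unknots in $S^3$, each clasped with the next. The necklace can be twisted before it is closed, so there are infinitely many chain links with a given number of components. Neumann and Reid~\cite{NR} determined which of them are hyperbolic. This paper is about the Dehn fillings of their complements.

Martelli and Petronio~\cite{MP} classified the non-hyperbolic fillings of the ``magic'' manifold, the complement of the alternating 3-chain. Their result was extended to the minimally twisted 5-chain by Martelli, Petronio and Roukema~\cite{MPR}, and then to the complement $M_7$ of the minimally twisted 7-chain by Martelli~\cite{Ma}. Each of these classifications contains the previous one and ends with a computer enumeration. The output grows quickly: $M_7$ has 255,209 non-hyperbolic fillings all of whose proper sub-fillings are hyperbolic. As far as we know, \cite{Ma} is the most general result to date. We treat all chain links at once.

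\begin{mainteo}\label{A}
A Dehn filling, possibly partial, of a chain-link complement is non-hyperbolic if and only if blow-ups and blow-downs transform it into one of the following:
\begin{itemize}
\item a filling of one of the elementary types (1)--(3) of Theorem~\ref{class};
\item a filling $\big(\frac12,2,\frac12,\beta,-\frac12,-2,-\frac12,\gamma\big)$ of the minimally twisted 8-chain, with $\beta$ and $\gamma$ arbitrary;
\item a non-hyperbolic filling of $M_7$ or of its mirror image.
\end{itemize}
\end{mainteo}

The proof says which moves to make. In~\cite{MPR} it was asked whether the non-hyperbolic fillings of a \emph{universal} sequence of cusped manifolds (one whose fillings give all 3-manifolds) can be described by a finite amount of data. Theorem~\ref{A} gives such a description for the infinite family of chain links, for which we make no claim of universality.

\paragraph{Long chains}
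Call a cyclic sequence of coefficients \emph{reduced} if it contains none of $\infty,0,\pm1$, and its periodic extension contains no string $\pm(2,3,\ldots,3,2)$, where the number of 3's may be zero. Outside the elementary types, a sequence that is not reduced can be shortened. The next result does not depend on Martelli's list.

\begin{mainteo}\label{B}
Consider a chain link with $n$ components and any twisting.
\begin{itemize}
\item If $n\geqslant 9$, every reduced filling is hyperbolic.
\item If $n\geqslant 8$, every filling with no coefficient in $\{\infty,0,\pm1,\pm2\}$ is hyperbolic.
\end{itemize}
The first statement is false for $n=8$, and the second for $n=7$.
\end{mainteo}

\paragraph{Punctured torus bundles}
A chain link lies in a solid torus, whose boundary can be filled along any slope. Proposition~\ref{axis} reduces these more general fillings to Theorem~\ref{A}. They include all fillings of orientable once-punctured torus bundles, and of the cyclic covers of the Whitehead link complement over one component. The relation of chain links to the Whitehead link is used in~\cite{NR,KPR}. For links lying on punctured torus fibres, see Baker~\cite{Ba}, who relates them to chain links, and~\cite{PPR}.

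\paragraph{Methods}
We use the combinatorial area of Casson and Lackenby~\cite{La}, in the version for solid torus blocks due to Futer and Gu\'eritaud~\cite{FG}. Comparing the area of a punctured sphere or torus with the length of its boundary is the idea behind the 6-theorem of Agol and Lackenby~\cite{Ag,La} and its combinatorial forms~\cite{La,FP}. What is new here is a measure of length adapted to the coefficients, which works for slopes as short as $2$ and $\frac12$, together with a complete analysis of the case of equality for reduced 8-chains. The moves on the coefficients are those familiar from Neumann's plumbing calculus~\cite{Ne}.

\paragraph{Structure of the paper}
Section~\ref{statements} gives the precise statements and derives Theorem~\ref{B} and the application to bundles. Section~\ref{proofs} proves the classification.

\section{Non-hyperbolic fillings of chain-link complements}\label{statements}

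\subsection{Main results}

All 3-manifolds are orientable, and `hyperbolic' refers to a complete metric of finite volume on the interior. We use the geometrization theorem~\cite{Pe} freely. A \emph{graph manifold} is a union of Seifert manifolds along tori, not necessarily incompressible. This class is closed under Dehn filling, connected sum and passage to summands~\cite{Wa}, and it contains no hyperbolic manifold.

\paragraph{Chains}
Let $Z=D^2\times\R$. For $i\in\Z$ let $C_i\subset Z$ be an ellipse in a vertical plane, centred on the axis and meeting it at the heights $i\pm\frac34$. We use one plane for even $i$ and the orthogonal plane for odd $i$. On $\partial Z$ we take coordinates $(x,y)$, where $y$ is the height and $x\in\R/4\Z$ is the angle measured in quarter turns.

Let $n\geqslant1$ and $t\equiv n \pmod 2$. The screw motion $g$ that acts on $\partial Z$ as the translation by $(t,n)$ preserves the infinite chain. A line of direction $(t,n)$ closes up to a longitude $\mu$ of the solid torus $Z/g$. Attaching a solid torus $U$ with meridian $\mu$, we get $S^3$ with an $n$-component chain link in it. We denote its exterior by $C_{n,t}$. Every chain link arises in this way, and the minimally twisted ones are those with $|t|\leqslant1$. Up to orientation, $C_{3,\pm3}$ is the magic manifold and $C_{7,\pm1}$ is $M_7$.

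\paragraph{Instructions}
We take the longitude of $C_i$ on the planar disc it bounds; for $n\geqslant2$ this is the usual longitude. An \emph{instruction} is a symbol
$$(\alpha;t)=(\alpha_1,\ldots,\alpha_n;t),\qquad \alpha_i\in\Q\cup\{\infty,\emptyset\},$$
considered up to cyclic permutation of the entries $\alpha_i$. It determines a filling $C(\alpha;t)$ of $C_{n,t}$, where $\emptyset$ means that the cusp is left unfilled. Indices are read modulo $n$. The mirror image of $C(\alpha;t)$ is $C(-\alpha;-t)$.

\paragraph{Moves}
For $\eps=\pm1$ and $n\geqslant2$ we have the \emph{blow-down}
\begin{equation}\label{blow}
(\ldots,a,\eps,b,\ldots;t)\ \sim\ (\ldots,a-\eps,b-\eps,\ldots;t-\eps),
\end{equation}
which preserves the manifold. Its effect on $t$ fixes the positive direction of $x$; see Step~1 below. If $a$ and $b$ are the same entry, it is changed twice. The entries $\infty$ and $\emptyset$ never change. Two instructions are \emph{equivalent} if they are related by blow-downs and their inverses, the blow-ups. Blowing up next to an entry and then blowing that entry down, we get
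\begin{align}
(\ldots,a,0,b,\ldots;t)&\sim(\ldots,a+\eps,0,b-\eps,\ldots;t) &&(n\geqslant3),\label{slide}\\
(\ldots,a,2,b,\ldots;t)&\sim(\ldots,a-1,-2,b-1,\ldots;t-2)&&(n\geqslant2),\label{flip}\\
(\ldots,a,3,b,\ldots;t)&\sim(\ldots,a-1,-2,-2,b-1,\ldots;t-3)&&(n\geqslant2).\label{three}
\end{align}
For $n=1$, move~\eqref{three} is to be read as $(3;t)\sim(-3;t-2)$. Move~\eqref{flip} and its inverse are called \emph{flips}.

The precise form of Theorem~\ref{A} is the following.

\begin{teo}\label{class}
$C(\alpha;t)$ is non-hyperbolic if and only if $(\alpha;t)$ is equivalent to an instruction of one of these types:
\begin{enumerate}
\item[(1)] some entry is $\infty$;
\item[(2)] all entries are equal to one and the same element of $\{0,\pm1,\pm2\}$;
\item[(3)] some entry is $0$, and either $n=2$ or neither of its neighbours is an integer;
\item[(4)] $\big(\frac12,2,\frac12,\beta,-\frac12,-2,-\frac12,\gamma;\,0\big)$ with $\beta,\gamma\in\Q\cup\{\infty,\emptyset\}$;
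\item[(5)] $n=7$, $t=\pm1$, and the filling is non-hyperbolic.
\end{enumerate}
\end{teo}

The manifolds of the first four types are described by the next result.

\begin{prop}\label{recog}
Types (1) and (2) give graph manifolds. Type (3) gives a graph manifold or a manifold containing an essential torus. Type (4) gives a filling of the manifold obtained by gluing the twisted $I$-bundle over the Klein bottle to one boundary torus of the exterior of the Borromean rings. None of these manifolds is hyperbolic.
\end{prop}

Hyperbolicity will always come from one of three criteria.

\begin{teo}\label{crit}
Suppose that no entry of $\alpha$ is $\infty$, $0$ or $\pm1$. Then $C(\alpha;t)$ is hyperbolic in each of the following cases:
\begin{itemize}
\item[(I)] $n+t\geqslant10$, no entry is $2$ or $3$, and not all entries are $-2$;
\item[(II)] $3n+t\geqslant24$, $\alpha$ is reduced, and no entry is $2$, except possibly when $3n+t=24$ and $\alpha$ consists of copies of $(\frac12,3,3)$;
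\item[(III)] $n\geqslant8$ and $\alpha$ is reduced, except when $n=8$ and a sequence of flips transforms $(\alpha;t)$ into type (4).
\end{itemize}
\end{teo}

\begin{rem}
The fillings of type (5), and the manifolds they give, are listed in~\cite{Ma} by a rigorous computer-assisted argument. We do not reprove that list, and the proofs below do not use it. Step~6 gives a terminating procedure that either certifies that a given instruction is hyperbolic, or brings it to one of the types (1)--(4), or brings it to a filling of $C_{7,\pm1}$. The list is needed only in this last case. The five types overlap: for example, type (4) with $\beta=\pm1$ blows down to type (5).
\end{rem}

\paragraph{Sketch of the proofs}
We remove $U$ from the filled manifold and cut what remains into $n$ solid torus blocks. If the manifold is not hyperbolic, it contains an essential singular surface of non-negative Euler characteristic, punctured by $U$. In suitable units the punctured surface has area at most $8$ per puncture. A count in each block shows that it has area at least $n+At$ per puncture, with $A=1,\frac13,0$ in cases (I), (II), (III). When the two bounds agree the surface is very rigid, and this leads to type (4). Finally, the moves bring every other instruction into the range $n\leqslant7$, $n+|t|\leqslant8$, which consists of blow-downs of $C_{7,\pm1}$.

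\subsection{Some consequences}

\paragraph{Filling the solid torus}
Let $X=X(\alpha;t)$ be $C(\alpha;t)$ minus the interior of $U$, and let $\lambda$ be the slope $(4,0)$ on $\partial U$. We will see in Step~1 that $\lambda$ bounds a non-separating once-punctured torus in $X$, so the filling along $\lambda$ is never hyperbolic. We will also see that every once-punctured torus bundle is some $X(\alpha;t)$. Theorem~\ref{class} settles all the other slopes:

\begin{prop}\label{axis}
Let $\Delta\geqslant1$ and $k$ be coprime, and let $\alpha^\Delta$ be $\alpha$ repeated $\Delta$ times. The filling of $X(\alpha;t)$ along $\Delta\mu+k\lambda$ is hyperbolic if and only if $C(\alpha^\Delta;\Delta t+4k)$ is.
\end{prop}

\begin{proof}
Under the cyclic covering $Z/g^\Delta\to Z/g$, the slope lifts homeomorphically to curves of direction $(\Delta t+4k,\Delta n)$. So the second manifold is an unbranched $\Delta$-fold cover of the first. By geometrization, hyperbolicity passes to finite covers and back.
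\end{proof}

\paragraph{Long chains}
We now prove Theorem~\ref{B}. Both statements follow from Theorem~\ref{crit}(III), because a sequence with no entry in $\{\infty,0,\pm1,\pm2\}$ is reduced, admits no flip, and is not of type (4). Type (4) with $\beta=\gamma=\emptyset$ is reduced, so the first statement fails for $n=8$.

For $n=7$ we use an example from~\cite{MP}. In the notation of that paper, $N(1)$ is the Whitehead link exterior, with meridian $\infty$ and longitude $1$, and $N(1,-\frac32,-\frac52)$ is a graph manifold. The Whitehead link exterior is $X(\emptyset;\pm1)$, with $\lambda$ as a longitude. Hence $N(1,-\frac32)=X(a;\pm1)$ for a half-integer $a$, and the slope $-\frac52$ has distance $7$ from $\lambda$. By Proposition~\ref{axis}, the filling $(a,\ldots,a)$ of some 7-chain is non-hyperbolic.\hfill$\square$

\section{Proofs of the main results}\label{proofs}

The proof has six steps. Step~1 sets up a decomposition of $X$, Step~2 proves Proposition~\ref{recog}, Steps~3 to~5 prove Theorem~\ref{crit}, and Step~6 proves Theorem~\ref{class}. Throughout, $M=C(\alpha;t)=X\cup U$. We begin with two general remarks.

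\begin{lemma}\label{flipred}
A flip takes a reduced instruction to a reduced one.
\end{lemma}

\begin{proof}
Up to mirror image we flip a $2$. Its neighbours are not $0,\pm1,2$, nor $3$ when $n=2$, so none of them becomes $0$, $\pm1$ or $-2$. A forbidden string that meets the changed entries must then end at a neighbour that has gone from $3$ to $2$, or at the new $-2$ next to a neighbour that has gone from $-2$ to $-3$. Lengthening it by one at each end of the first kind, or shortening it by one at each end of the second kind, gives a forbidden string in the original sequence.
\end{proof}

\begin{lemma}\label{closed}
If $M$ is non-hyperbolic, the entries $\emptyset$ can be replaced by fractions with denominator at least $3$ so that the resulting closed manifold is non-hyperbolic.
\end{lemma}

\begin{proof}
Let $\partial M\neq\emptyset$. If $M$ is reducible, it is a non-trivial connected sum. Each summand with boundary has a non-zero homomorphism $H_1\to\Z/2$, and we choose the slopes in its kernel; the sum stays non-trivial. If $M$ is Seifert, any slopes will do. Otherwise $M$ has a non-trivial JSJ decomposition. We choose long slopes on the hyperbolic pieces and slopes at distance at least $2$ from the fibre on the Seifert pieces. The JSJ tori then stay incompressible. All these choices allow large denominators.
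\end{proof}

This replacement affects neither the hypotheses nor the exceptions of Theorem~\ref{crit}. So it suffices to prove that theorem for closed $M$.

\subsection*{Step 1: Blocks}

Let $P_i$ be the disc bounded by $C_i$, punctured by $C_{i-1}$ and $C_{i+1}$. The intersection $P_i\cap P_{i+1}$ is an arc of the axis. The complement in $Z$ of the discs and of tubes around the $C_i$ is a collar of $\partial Z$. Dualizing, as one does for a spine, we get a $g$-invariant decomposition of $Z$ with:
\begin{itemize}
\item an \emph{edge} $a_i$ dual to $P_i$, namely the horizontal diameter at height $i$ orthogonal to $P_i$;
\item a \emph{face} $F_i$ dual to $P_i\cap P_{i+1}$, which is a square with its corners truncated by $\partial Z$ and its sides alternately on $a_i$ and $a_{i+1}$;
\item a \emph{block} $T_i$, which is a regular neighbourhood of $C_i$ lying between $F_{i-1}$ and $F_i$.
\end{itemize}
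Around $a_i$ we meet in turn $T_{i+1},F_i,T_i,F_{i-1},T_{i-1},F_{i-1},T_i,F_i$. Performing the surgeries inside the blocks gives a decomposition of $X$. We call $T_i$ an \emph{$\alpha_i$-block}, and always regard it as cut open along its faces.

The truncated corners of the faces join each end $(x,y)$ of an edge to $(x\pm1,y+1)$. They tile $\partial Z$ by \emph{diamonds}. The two diamonds centred at height $i$ belong to $T_i$. Their east and west vertices are ends of $a_i$, their north vertex is an end of $a_{i+1}$, and their south vertex is an end of $a_{i-1}$.

\paragraph{The grid}
Shrink the diamonds to points. The cell structure of $\partial T_i$ is then dual to the graph cut on the tube around $C_i$ by $P_{i-1},P_i,P_{i+1}$, which consists of a longitude and two meridians. So the universal cover of $\partial T_i$ is the unit square grid. Its horizontal edges are copies of $a_i$. Its rows consist alternately of copies of $F_{i-1}$ and of $F_i$, with vertical edges $a_{i-1}$ and $a_{i+1}$ respectively. The meridian and longitude of $C_i$ act as $(1,0)$ and $(0,2)$. Therefore, if $\alpha_i=p/q$,
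\begin{equation}\label{disp}
\text{a loop in $\partial T_i$ that is trivial in $T_i$ has displacement in $\Z\cdot(p,2q)$.}
\end{equation}

The grids are oriented coherently. So we can choose the direction of $x$ in such a way that, at every vertex of every grid, the four compass directions agree with those of the corresponding diamond up to a half-turn. When a face is viewed from the block on its other side, horizontal and vertical are exchanged. The diagonal of positive slope keeps positive slope, because the north-east side of a diamond is the south-west side of its neighbour.

\paragraph{Integer blocks}
The union $F_i\cup a_i\cup a_{i+1}$ is a once-punctured torus with boundary $\lambda$. If $\alpha_i$ is an integer, then $T_i$ is a product between two consecutive such tori, cut along $a_i$. With suitable orientations it identifies $a_{i-1}$ with the arc of class $\alpha_ia_i-a_{i+1}$. Hence, if all entries are integers, $X$ is a once-punctured torus bundle with monodromy conjugate to
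$$\pm\prod_i\begin{pmatrix}\alpha_i&-1\\1&0\end{pmatrix}.$$
The sign changes when $t$ changes by $2$. Every element of $\mathrm{SL}_2(\Z)$ occurs.

We now check that our direction of $x$ is the one for which \eqref{blow} holds. The blow-down is the usual Kirby move, and only the sign of the change in $t$ is in question. Let $\alpha_i=1$. The meridian $(1,2)$ of $T_i$ consists of a positive diagonal and a vertical edge. Collapsing the product $T_i$ thus identifies the north vertex of each of its diamonds with the midpoint of the south-west side, and the south vertex with the midpoint of the north-east side. The four vertices end up in the order west, north, south, east. So the step $(0,2)$ from south to north becomes a step $(-1,1)$ of the new tiling, and $(t,n)$ becomes $(t-1,n-1)$. The case $\alpha_i=-1$ is the mirror image.

\subsection*{Step 2: Recognition of the non-hyperbolic fillings}

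We prove Proposition~\ref{recog}.

\paragraph{Types (1) to (3)}
An entry $\infty$ deletes a component and leaves an open chain, whose exterior is a graph manifold. In type (2) the monodromy of $X$ has trace in $[-2,2]$, so $X$ is a graph manifold. The bundle $X(0,0;t)$ has monodromy $\pm1$, and $X(0,\emptyset;t)$ is obtained from it by removing an essential curve of a fibre. This is a graph manifold, which settles type (3) for $n=2$.

Now let $n\geqslant3$, $\alpha_i=0$ and $\alpha_{i\pm1}\notin\Z\cup\{\infty\}$ (compare~\cite{Ma}). The surface $P_i$ caps off to an annulus joining meridians of $C_{i-1}$ and $C_{i+1}$. Let $W$ be a neighbourhood of this annulus and of the two filling solid tori (or boundary tori). It is Seifert fibred over a disc with two cone points (or holes). So the torus $T$ that separates $W$ from its complement $O$ is incompressible and not boundary-parallel in $W$. If $T$ is incompressible in $O$, then either it is essential in $M$ or $M\cong W$. Otherwise $O=(D^2\times S^1)\#O'$. As $O$ does not depend on $\alpha_{i+1}$, we can set $\alpha_{i+1}=\infty$ and see that $O'$ is a summand of a graph manifold. Then $M$ is a graph manifold too.

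\paragraph{Type (4)}
Take $\beta=\gamma=\emptyset$, and write $m_i,l_i$ for the meridian and longitude of $C_i$. As $t=0$, the reflection $y\mapsto-y$ extends to $S^3$, and it respects the coefficients. So $M$ is the double of the part $W$ between the heights $0$ and $4$, along the complement in $\partial W$ of two annuli with cores $m_0$ and $m_4$.

Before the surgeries, $W$ is a ball minus two trivial arcs. It is a regular neighbourhood of the union of $C_1$, $C_3$ and the disc bounded by $C_2$. After the surgeries it is a regular neighbourhood of $P_2$ and the three filling solid tori. Each boundary curve $m_1,l_2,m_3$ of $P_2$ has distance $2$ from the filling slope, so it bounds a M\"obius strip of which the solid torus is a neighbourhood. Therefore $W$ is an $I$-bundle over a closed surface $G$ with
$$\pi_1(G)=\langle u,v,w\mid u^2v^2w^2\rangle,$$
where $u,v,w$ are the cores of the three strips.

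The curves $l_1$ and $m_2$ generate the groups of the first two solid tori. The pair of pants $P_1$ shows that $m_0$ is conjugate to a product of $l_1^{\pm1}$ and $m_2^{\pm1}$, joined along $P_1\cap P_2$. So up to inversion it is conjugate to $uv$ or $uv^{-1}$. Orient the chain so that consecutive components have linking number $1$. In homology $\partial P_2=m_1+m_3-l_2$, with $m_1=-2l_1$ and $l_2=-2m_2$, so $u=-l_1$ and $v=m_2$. Then $m_0=l_1-m_2=-(u+v)$. Thus $m_0$ represents $uv$, and likewise $m_4$ represents $vw$, up to conjugation and inversion.

These classes are represented in $G$ by two-sided simple curves that meet once. A neighbourhood $F$ of their union is a one-holed torus, and its complement is a M\"obius strip. The curves $m_0$ and $m_4$ are isotopic in $\partial W$ to lifts of these curves. Being disjoint, they lie at opposite ends of $F\times I$. So $M$ is the union of two parts. One is the circle bundle over the M\"obius strip, that is, the twisted $I$-bundle over the Klein bottle. The other is $F\times S^1$ minus $m_0\cup m_4$. This is the 3-torus minus three disjoint circles parallel to the three axes, which is the exterior of the Borromean rings. Every filling of $M$ contains a Klein bottle, so it is not hyperbolic.\hfill$\square$

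\subsection*{Step 3: The inequality in one block}

In Steps 3 to 5, $M$ is closed and satisfies the hypotheses of case (I), (II) or (III) of Theorem~\ref{crit}, with the exceptions allowed. In particular the entries are neither all $2$ nor all $-2$.

\paragraph{Normal surfaces}
Let $\Sigma$ be a compact connected orientable surface, and let $f:(\Sigma,\partial\Sigma)\to(X,\partial X)$ be a map, not necessarily injective, that sends every boundary component to a non-trivial loop of $\partial X$. Suppose $f$ is transverse to the decomposition. The preimage of the edges consists of points, the \emph{crossings}. The preimage of the faces consists of circles and \emph{arcs}, four of which issue from each crossing. The arcs cut $\partial\Sigma$ into \emph{passages}, each mapped to a diamond. We say that $f$ is \emph{normal} if:
\begin{itemize}
\item there is at least one arc, and there are no circles;
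\item no arc joins a side or a corner of its square to itself, or a corner to an adjacent side;
\item no passage joins a side of its diamond to itself.
\end{itemize}
The arcs then cut $\Sigma$ into \emph{pieces}. The boundary of a piece $Q$ consists of $m$ arcs, joined at $e$ crossings and $v$ passages, with $m=e+v$. In the grid, consecutive arcs lie in different squares. We set
$$\area(Q)=2e+4v-8\chi(Q).$$
This is the combinatorial area of~\cite{La,FG} for right dihedral angles, in units of $\pi/4$. If $\Sigma$ has $E$ crossings and $B$ passages, it has $2E+B/2$ arcs, whence $\chi(\Sigma)=\sum\chi(Q)-E-B/2$ and
\begin{equation}\label{GB}
\sum_Q\area(Q)=-8\chi(\Sigma).
\end{equation}

Draw each arc in the grid as a segment between vertices or midpoints of edges. There are eight types:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
type & ends & vector, up to sign\\ \hline\hline
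$H,\ V,\ d$ & two vertices & $(1,0),\ (0,1),\ (1,\pm1)$\\
$h$ & a vertex and a vertical edge & $(1,\pm\frac12)$\\
$s$ & a vertex and a horizontal edge & $(\frac12,\pm1)$\\
$c$ & a horizontal and a vertical edge & $(\frac12,\pm\frac12)$\\
$h^\circ$ & two vertical edges & $(1,0)$\\
$s^\circ$ & two horizontal edges & $(0,1)$
\end{tabular}
\end{center}
Arcs of type $d,h,s,c$ are \emph{oblique}, and their \emph{sign} is the sign of their slope. Viewing an arc from the other side of its face preserves the sign and exchanges $H\leftrightarrow V$, $h\leftrightarrow s$ and $h^\circ\leftrightarrow s^\circ$. We name a disc piece by listing its arcs. A \emph{bigon} is a disc $HH$ or $VV$ that surrounds an edge. A \emph{link} is a disc with four arcs $c$ that surrounds a vertex; the signs of these arcs alternate.

\paragraph{Weights}
We fix a number $A$, and in each block we give a \emph{weight} $\omega\in[0,1]$ to the arcs of type $V,d,h,s$. Type $V$ always has weight $1$. The other weights are as follows.
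\begin{itemize}
\item[(I)] $A=1$. Positive arcs have weight $1$ and negative arcs have weight $0$.
\item[(II)] $A=\frac13$. Positive arcs of type $h,d,s$ have weight $\frac13,\frac23,1$. On a face of a $(-2)$-block, negative arcs have weight $0$ from that block and $\frac23$ from the other side. All other negative arcs have weight $\frac13$.
\item[(III)] $A=0$. For each entry $2\eps$, take the maximal string $\eps(3,\ldots,3,2,3,\ldots,3)$ around it. On each face of a block of this string, arcs of sign $\eps$ have weight $0$ from the side nearer to the entry $2\eps$, and $1$ from the other side. All other arcs of type $h,d,s$ have weight $\frac13,\frac12,\frac23$.
\end{itemize}
In (II) and (III) the rules do not conflict, because $\alpha$ is reduced. They have the following properties.
\begin{itemize}
\item[(W1)] The two weights of an arc of sign $\eps$ add up to $1+\eps A$.
\item[(W2)] In a $2\eps$-block, arcs of sign $\eps$ have weight $0$.
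\item[(W3)] In a $3\eps$-block, let $\omega$ and $\omega'$ be the weights of arcs of sign $\eps$ on the two faces, in either order. Then $\omega_d+\omega'_h\leqslant1$ and $\omega_d+\omega'_d+A<2$.
\end{itemize}
For (W3) in case (II), note that a $(-3)$-block has at most one neighbour $-2$.

Let an arc issue from a vertex of the grid. Its \emph{value} there is $\omega$ or $-\omega$ if it goes up or down. If it is of type $H$, its value is $A$ or $-A$ as it goes right or left. The \emph{gain} of a passage is the absolute difference of the values of the two arcs it joins; it is at most $2$. The gain of a piece, or of a component of $\partial\Sigma$, is the sum of the gains of its passages.

\begin{lemma}\label{length}
A component of $\partial\Sigma$ that represents $k\mu$ has gain at least $|k|(n+At)$.
\end{lemma}

\begin{proof}
Work in the universal cover of $\partial X$. To the end of an arc on the diamond with centre $(x,y)$ assign the \emph{potential} $Ax+y+{}$(value), where the value is read with the compass of the diamond. An end of type $H$ or $V$ gets the value of $Ax+y$ at the nearby vertex. An oblique end of sign $\eps$ lies between two diamonds whose centres differ by $(\eps,1)$, and by (W1) both give it the same potential. So the potential is well defined, and the gain of a passage is the absolute change of potential. The total change along $k\mu$ is $k(At+n)$.
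\end{proof}

\begin{lemma}\label{local}
Every piece $Q$ satisfies $\area(Q)\geqslant\gain(Q)$. The pieces of area zero are:
\begin{itemize}
\item[(a)] bigons and links;
\item[(b)] discs $dd$, $hcs$, $cccc$ and $ch^\circ cs^\circ$ in a $2\eps$-block, with all oblique arcs of sign $\eps$.
\end{itemize}
If $A<1$, every other piece with $\area(Q)=\gain(Q)$ is one of the following:
\begin{itemize}
\item[(c)] a disc $hhV$ in a $2\eps$-block or $dhh$ in a $3\eps$-block, with all oblique arcs of sign $\eps$;
\item[(d)] a disc with $m=4$ and $v\geqslant1$, all of whose passages have gain $2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\gain(Q)\leqslant2v$. If $Q$ is not a disc, then $\area(Q)\geqslant2m+2v>\gain(Q)$. If it is a disc, then $\area(Q)=2(m-4)+2v$. This settles $m\geqslant5$, and also $m=4$ with $v\geqslant1$. Recall \eqref{disp}, where $p/q\notin\{\infty,0,\pm1\}$. If $m=4$ and $v=0$, the displacement of $\partial Q$ is $0$ or $\pm(2\eps,2)$, and $Q$ is a link or one of the last two discs in (b).

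Let $m\leqslant3$, and suppose first that the displacement is $0$. The two arcs at a crossing have their other ends strictly on opposite sides of a grid line, and a single arc cannot join such points. So $e=0$, and $Q$ is a bigon or a half-square $dHV$. The half-square has area $4$. If $d$ has sign $\eps$ and weight $\omega$, its gain is
$$|\omega-\eps A|+(1-\omega)+(1+\eps A)\leqslant2+2A.$$

Suppose now that the displacement is not $0$. Each arc moves by at most $1$ in each coordinate, so the displacement is $\pm(p,2)$ and the entry is $p\in\{2\eps,3\eps\}$. The ways of writing this vector with at most three arcs are listed below. All oblique arcs in them have sign $\eps$, and the gains are computed using (W2).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c|c|c||c|c}
&\multicolumn{5}{c||}{$p=2\eps$}&\multicolumn{2}{c}{$p=3\eps$}\\
&$dd$&$hcs$&$hhV$&$ssH$&$dHV$&$dhh$&$ddH$\\ \hline\hline
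area&$0$&$0$&$2$&$2$&$4$&$2$&$4$\\
gain&$0$&$0$&$2$&$2A$&$\leqslant2+2A$&$2(\omega_d+\omega'_h)$&$\leqslant2(\omega_d+\omega'_d+A)$
\end{tabular}
\end{center}
Property (W3) completes the proof.
\end{proof}

\subsection*{Step 4: The global inequality}

\paragraph{Normalization}
We use the usual simplifications (compare~\cite{La,FG}), ordering maps lexicographically by their numbers of crossings, passages and circles. An arc from a side of a square to the same side, or to an adjacent corner, can be pushed across that side; this removes crossings. A passage that returns to its side can be pushed across it; this removes passages. There remain the circles, which are null-homotopic in $X$, and the arcs from a corner to itself, which are homotopic into $\partial X$.

Suppose there is a homotopically non-trivial sphere in $X$, or a disc whose boundary is non-trivial in $\partial X$. Surgery along such a circle or arc, keeping a non-trivial half, lowers the complexity. The sphere or disc cannot lie in one block, since blocks are solid tori and diamonds are discs. So we reach a normal sphere or disc. Its area is negative by \eqref{GB}, which contradicts Lemma~\ref{local}. Thus $\pi_2(X)=0$ and $\partial X$ is $\pi_1$-injective.

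Call $f$ \emph{essential} if no essential simple closed curve of $\Sigma$ is null-homotopic in $X$, and no essential simple arc is homotopic into $\partial X$ relative to its ends. For an essential map, each remaining circle or arc cuts a disc off $\Sigma$, and a homotopy removes it. So an essential map is homotopic to a normal one, unless it is homotopic into a block.

\paragraph{Essential surfaces}
The next lemma is a variant of arguments in~\cite{Ag,La}.

\begin{lemma}\label{exist}
If $M$ is not hyperbolic, there is a normal map $f:\Sigma\to X$ such that $-\chi(\Sigma)\leqslant\nu$, where $\nu$ is the number of components of $\partial\Sigma$ that represent non-zero multiples of $\mu$. If $\Sigma$ is closed, it is a torus whose group injects in $\pi_1(M)$.
\end{lemma}

\begin{proof}
Call a \emph{witness} a map $f:(S,\partial S)\to(M,U)$ of one of these kinds:
\begin{itemize}
\item[(i)] a disc whose boundary is non-trivial in $\pi_1(U)$;
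\item[(ii)] a sphere that is non-trivial in $\pi_2(M)$;
\item[(iii)] an annulus whose boundary curves are non-trivial in $\pi_1(U)$, and whose spanning arc is not homotopic into $U$ relative to its ends;
\item[(iv)] a $\pi_1$-injective torus.
\end{itemize}
If there is no witness, then $\pi_1(M)$ is infinite and contains no $\Z^2$, and $\pi_2(M)=0$, so $M$ is hyperbolic. Take a witness of the earliest kind that exists. By general position we may assume that $f$ sends a collar of $\partial S$ and $\nu$ disjoint discs, the \emph{punctures}, to $U$, and the remaining surface $\Sigma$ to $X$. Choose it with $\nu$ minimal. The boundary of each puncture is then a non-zero multiple of $\mu$, and $-\chi(\Sigma)\leqslant\nu$. The surface $\Sigma$ is not homotopic into a block, so it remains to show that it is essential.

Let an essential simple closed curve of $\Sigma$ be null-homotopic in $X$. It bounds a disc in $S$; in kind (iii) this is because there is no witness of kind (i). Surgery along it gives a witness with fewer punctures. In kind (ii) we keep one of the two resulting spheres.

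Let an essential simple arc be homotopic into $\partial X$, and push it into $U$. If it joins different components of $\partial\Sigma$, one of them is a puncture by the definition of (iii), and $\nu$ decreases. If together with a puncture it carries an essential loop of the torus $S$, cutting along this loop gives a witness of kind (iii), because $\pi_1(U)$ is cyclic. This contradicts our choice of kind. In the remaining cases the arc cuts off a disc $S'\subset S$, with boundary mapped to $U$, that contains some but not all of the punctures. If $\partial S'$ is non-trivial in $U$, then $S'$ is a witness of kind (i) with fewer punctures. If it is trivial, we redefine $f$ on $S'$ with values in $U$, which lowers $\nu$. The result is again a witness, except possibly in kind (ii). If it is not, then $S'$ capped off in $U$ is a witness, and it too has fewer punctures since the arc was essential. Each case contradicts our choices.
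\end{proof}

From now until the end of Step~5 we assume that $M$ is not hyperbolic, and we fix such a map.

\begin{lemma}\label{nu}
We have $\nu\geqslant1$.
\end{lemma}

\begin{proof}
If $\nu=0$, then by \eqref{GB} every piece has area zero. Suppose there is a piece of kind (b) in $T_i$, say with $\alpha_i=2$. Viewing $F_i$ from $T_i$, score $+1$ for each positive arc and each $s^\circ$ in it, and $-1$ for each negative arc and each $h^\circ$. Bigons and links contribute $0$. A piece of kind (b) meets a face in $d$, $hc$, $s$, $cc$, $ch^\circ c$ or $s^\circ$. So each such piece in $T_i$ contributes a positive amount, and the total is positive. If $\alpha_{i+1}=-2$, each such piece in $T_{i+1}$ contributes a negative amount. Hence $T_{i+1}$ is a $2$-block containing a piece of kind (b). By induction all entries are $2$, which is excluded. The case $\alpha_i=-2$ is symmetric.

So all pieces are bigons or links. These have no arc type in common, so only one kind occurs. If all are bigons, $\partial\Sigma$ is null-homotopic in $\partial X$. If all are links, $\Sigma$ is closed and homotopic into $\partial X$, so its group has cyclic image in $\pi_1(M)$. Both are impossible.
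\end{proof}

Lemmas~\ref{length} to~\ref{exist} and \eqref{GB} now give
\begin{equation}\label{main}
8\nu\ \geqslant\ \sum_Q\area(Q)\ \geqslant\ \sum_Q\gain(Q)\ \geqslant\ \nu(n+At),
\end{equation}
so $n+At\leqslant8$ by Lemma~\ref{nu}. This proves case (I) of Theorem~\ref{crit}, case (II) for $3n+t>24$, and case (III) for $n\geqslant9$.

\subsection*{Step 5: The case of equality}

There remain case (II) with $3n+t=24$ and case (III) with $n=8$. In case (III) we arrange, before choosing the weights and the surface, that no entry is $-2$. This can be done by flips: flipping a $-2$ makes a negative entry positive and decreases none, and Lemma~\ref{flipred} applies.

In both cases all entries $\pm2$ have the same sign $\eps$, no two of them are adjacent, and every arc of weight $1$ is of type $V$ or positive. Equality holds throughout \eqref{main}. So every piece appears in Lemma~\ref{local}. Moreover each puncture represents $\pm\mu$, the potential is monotone along it, and every passage of positive gain lies on a puncture.

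\begin{lemma}\label{tight}
Every piece is a bigon, a disc $dd$ or $hhV$ in a $2\eps$-block, a disc $dhh$ in a $(\pm3)$-block, or one of the following \emph{upright} discs, whose arcs all have weight $1$:
$$dVVV\text{ or }ssVV\text{ in a $\tfrac12$-block},\qquad dddV\text{ or }ssdd\text{ in a $\tfrac32$-block}.$$
\end{lemma}

\begin{proof}
Consider a disc of kind (d). As $A<1$, each of its passages joins two arcs of weight $1$ in different rows. The boundary changes row at the passages and at the crossings on horizontal edges. The number of changes is even, so it is $4$ or $2$.

If it is $4$, the arcs are of type $V,d,s,s^\circ$ and the displacement is $\pm(j,4)$, where $j$ is the number of arcs $d$ plus half the number of arcs $s$. The entry is $j/2$, so $j\neq0,2$. Also $j\neq4$ by (W2). So the entry is $\frac12$ or $\frac32$. We call these discs upright; they are as stated once we know that $s^\circ$ does not occur.

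If it is $2$, there are two crossings on vertical edges, and some passage meets an arc $h$. This arc has weight $1$, so we are in case (III). Suppose $v=1$. The boundary starts at the south-west corner of a square, crosses two vertical edges and one horizontal edge, and ends at the north-east corner of a square. Its displacement lies in $\{-1,1,3\}\times\{0,2\}$, hence equals $(3,2)$. We then have a $3$-block with positive arcs of weight $1$ on both faces, which does not happen. So $v=2$, and there is no arc $c$, $s$ or $s^\circ$. Call such a disc \emph{level}.

Next we exclude the discs $hcs$ and $ch^\circ cs^\circ$. Such a disc in $T_i$ has a crossing on $a_i$ between an arc $c$, say in $F_{i-1}$, and an arc $s$ or $s^\circ$ in $F_i$. Consider the other three pieces at this crossing. The blocks $T_{i\pm1}$ are not $2\eps$-blocks, so a piece in them that has an arc $c$ is a link. The piece in $T_{i+1}$ is therefore without arcs $c$, and the second arc in $F_i$ is not of type $c$. The piece in $T_{i-1}$ is a link, so the second arc in $F_{i-1}$ is an arc $c$ of sign $-\eps$. These two arcs belong to one piece in $T_i$. No piece in our list has both an arc $c$ of sign $-\eps$ and an arc of another type.

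So a piece that has an arc $c$ has no other type of arc. As $\Sigma$ is connected and has boundary, there are no arcs $c$ at all. Hence $s$ and $s^\circ$ occur only in upright discs. An arc $h$ of weight $1$ is an arc $s$ when seen from the adjacent block, which is a $2$-block or a $3$-block. So there are no level discs. Then there are no arcs $h^\circ$, and hence no arcs $s^\circ$.
\end{proof}

\paragraph{Conclusion in case (II)}
No arc $d$ has weight $1$, so the only upright disc is $ssVV$. Every arc $h$ is an arc $s$ from the other side, hence positive. This excludes $hhV$, and $dhh$ in $(-3)$-blocks. It also excludes $dd$, whose negative arcs have no piece to match on the other side. The total gain is positive, so $dhh$ or $ssVV$ occurs, and the former is adjacent to the latter.

Take a disc $ssVV$ in $T_i$. Its arc $s$ in $F_i$ belongs to a disc $dhh$ in $T_{i+1}$. The arc $d$ of that disc lies in $F_{i+1}$ and belongs to a disc $dhh$ in $T_{i+2}$. The arcs $h$ of the latter lie in $F_{i+2}$ and belong to discs $ssVV$ in $T_{i+3}$. By induction $\alpha$ consists of copies of $(\frac12,3,3)$, as required.

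\paragraph{Polygons in case (III)}
Now $n=8$. At a crossing on $a_i$, the two pieces in $T_i$ are upright discs $ssVV$ or $ssdd$. Each of the pieces in $T_{i\pm1}$ is $hhV$ or $dhh$; its arcs $h$ have weight $0$, so its third arc has weight $1$. Each of these four pieces has only one crossing, and together they form a \emph{hexagon} of index $i$. A disc $dVVV$ or $dddV$ in $T_i$ is a \emph{quadrilateral} of index $i$. Every piece of positive gain lies in exactly one of these \emph{polygons}.

The potential is now a height in $\R/8\Z$. A polygon of index $i$ has two sides at height $i-1$ and two at height $i+1$. A hexagon has one more side at each of the heights $i\pm2$. The corners of a quadrilateral sweep the interval $[i-1,i+1]$. The corners of a hexagon sweep $[i-1,i+1]$, $[i-1,i+2]$ and $[i-2,i+1]$, twice each. By monotonicity, the corners on each puncture partition $\R/8\Z$ into intervals, whose lengths are $2,2,2,2$ or $3,3,2$.

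The sides of the polygons are matched in pairs: two sides $d$ across a disc $dd$ in a $2$-block, and two sides $V$ across a stack of bigons. Matched sides have the same height. By monotonicity, one is an upper side of its polygon and the other is a lower side.

We claim that, after shifting the indices, \emph{the indices of the polygons are exactly $0,2,4,6$, and if there is a hexagon then all odd entries are $2$.} Without hexagons, the four indices at a puncture are those of one parity, and the claim follows as $\Sigma$ is connected.

Otherwise let $I\subset\Z/8$ be the set of indices of polygons and $J\subset I$ that of hexagons. If $j\in J$, then $\alpha_{j\pm1}\in\{2,3\}$, so $j\pm1\notin I$. Completing the corners $[j-1,j+2]$ and $[j-2,j+1]$ to partitions, we find for each $\eta=\pm1$ that
\begin{equation}\label{alt}
\begin{array}{ll}
\text{either}& j+6\eta\in I\ \text{ and }\ J\cap\{j+3\eta,\,j+4\eta\}\neq\emptyset,\\
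\text{or}& j+3\eta\in I\ \text{ and }\ J\cap\{j+5\eta,\,j+6\eta\}\neq\emptyset.
\end{array}
\end{equation}
The set $J$ contains no translate of $\{0,3,5\}$. Indeed, $J\supset\{0,3,5\}$ forces $I=\{0,3,5\}$, against \eqref{alt} with $j=3$ and $\eta=1$.

Assume $0\in J$. Completing the corner $[-1,1]$, we see that either $2,4,6\in I$, or $J$ meets both $\{2,3\}$ and $\{5,6\}$. In the second case $2,6\in J$, because the other three choices give translates of $\{0,3,5\}$. So in both cases $2,6\in I$, and $3,5\notin J$. If $4\notin J$, then \eqref{alt} with $j=0$ gives $3\in I$ for $\eta=1$ and $2\in J$ for $\eta=-1$, which is impossible. So $4\in J$, whence $I=\{0,2,4,6\}$ and all odd entries are $2$ or $3$. An odd entry $3$ would carry a disc $dhh$ with an arc $d$ of weight $1$. This requires a neighbour $2$ or $3$, whereas all even entries are half-integers. The claim is proved. In particular there are no discs $dhh$.

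\paragraph{Conclusion in case (III)}
Matching the sides at odd heights shows that the four even indices carry the same number of polygons. Matching those at even heights shows that $j$ and $j+4$ carry the same number of hexagons. So the numbers $u_j$ of upright discs in $T_j$ satisfy $u_0=u_4>0$ and $u_2=u_6>0$. A quadrilateral has gain $8$ and a hexagon has gain $16$, so $\nu=\sum u_j$.

Traverse each puncture upwards. The coordinate $x$ then advances by $t$. Place the ends of the arcs $H$ and $V$ at the vertices of the diamonds, and those of the oblique arcs at the midpoints of the sides. Passages in bigons do not move. Every other passage goes from the lower to the upper half of its diamond. For a disc $dd$ this holds because its passages lie between passages of positive gain in the two adjacent blocks. All oblique arcs are positive, so each of their ends on $\partial\Sigma$ advances $x$ by $\frac12$ in each of the two adjacent passages. Each oblique arc belongs to exactly one upright disc, and an upright disc in $T_j$ has $4\alpha_j$ such ends. Therefore $t\nu=4\sum\alpha_ju_j$, that is
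$$\frac t2=\frac{u_0\,\sigma+u_2\,\sigma'}{u_0+u_2},\qquad\text{where }\ \sigma=\alpha_0+\alpha_4,\quad\sigma'=\alpha_2+\alpha_6.$$

Here $\sigma,\sigma'\in\{1,2,3\}$, and $t/2$ is an integer, so $|\sigma-\sigma'|\neq1$. The polygons of index $0$ or $4$ have in total as many sides $d$ as those of index $2$ or $6$. A polygon has at most one such side if its entry is $\frac12$, and at least three if its entry is $\frac32$. So $\{\sigma,\sigma'\}\neq\{1,3\}$. Hence $\sigma=\sigma'$ and $t=2\sigma$. A polygon with entry $\frac32$ has sides $d$ on both faces, so both neighbours of an even entry $\frac32$ are equal to $2$. There are three cases.
\begin{itemize}
\item $\sigma=1$. All even entries are $\frac12$ and $t=2$. If there is a hexagon, all odd entries are $2$. If not, each polygon has exactly one side $d$. Then the numbers $\delta_k$ of discs $dd$ in $T_k$ are such that $\delta_{j-1}+\delta_{j+1}$ is positive and independent of the even index $j$. So $\delta_1=\delta_5$ and $\delta_3=\delta_7$, and $\alpha_1=\alpha_5=2$ or $\alpha_3=\alpha_7=2$.
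\item $\sigma=2$. After an even shift, $\alpha_0=\alpha_2=\frac32$ and $\alpha_4=\alpha_6=\frac12$. So $\alpha_7=\alpha_1=\alpha_3=2$ and $t=4$. We flip $\alpha_1$.
\item $\sigma=3$. All even entries are $\frac32$, all odd entries are $2$, and $t=6$. We flip $\alpha_1$ and $\alpha_5$.
\end{itemize}
In each case we reach an instruction $\big(\frac12,2,\frac12,\beta,\frac12,2,\frac12,\gamma;\,2\big)$. Flipping its sixth entry gives type (4). This completes the proof of Theorem~\ref{crit}.\hfill$\square$

\subsection*{Step 6: Reduction of an instruction}

We prove Theorem~\ref{class}. The five types are non-hyperbolic by Proposition~\ref{recog}. For the converse, take any instruction and apply the following procedure, stopping as soon as one of the types (1)--(3) appears. The list of types is invariant under mirror image.

\paragraph{Shortening}
Suppose the instruction is neither reduced nor of type (1)--(3). Then $n\geqslant2$. If an entry is $\pm1$, we blow it down. If an entry is $0$, then $n\geqslant3$ and one neighbour is an integer; we turn that neighbour into $1$ by \eqref{slide} and blow it down. Otherwise there is a string $\pm(2,3,\ldots,3,2)$. Flipping its first entry produces a shorter such string, or an entry $\pm1$, or type (3) with $n=2$. So we can always lower $n$ or stop, and we may assume that the instruction is reduced.

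If $n\geqslant8$, Theorem~\ref{crit}(III) shows that it is hyperbolic or equivalent to type (4).

\paragraph{Short chains}
Let $n\leqslant7$. Up to mirror image $t\geqslant0$. As long as $t\geqslant2$ and some entry is $2$, we flip that entry; by Lemma~\ref{flipred} the instruction stays reduced. A blow-up raises $n$ by $1$ and changes $t$ by $\pm1$, as we choose. Therefore
\begin{equation}\label{seven}
\text{if $n\leqslant7$ and $n+|t|\leqslant8$, then $7-n$ blow-ups lead to $n=7$ and $t=\pm1$,}
\end{equation}
and the instruction is hyperbolic or equivalent to type (5). So we assume $n+t\geqslant10$. Then $t\geqslant3$ and no entry is $2$.

If $3n+t\geqslant24$, Theorem~\ref{crit}(II) gives hyperbolicity, unless the instruction is $(\frac12,3,3;15)$ or $(\frac12,3,3,\frac12,3,3;6)$. In these two cases we apply \eqref{three} to an entry $3$, and then flip the neighbouring entry that has become $2$. This lowers $3n+t$ by $2$ and $n+t$ by $4$. As $3n+t$ is even, we are left with instructions, no longer necessarily reduced, that satisfy
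$$3n+t\leqslant22\qquad\text{and}\qquad n+t\geqslant8.$$

While $n+t\geqslant10$ and no type (1)--(3) has appeared, we proceed as follows. If no entry is $0$, $\pm1$, $2$ or $3$, then $M$ is hyperbolic by Theorem~\ref{crit}(I). Otherwise we apply \eqref{blow} to an entry $\pm1$, or \eqref{slide} and \eqref{blow} as above to an entry $0$, or \eqref{flip} to an entry $2$, or \eqref{three} to an entry $3$. None of these operations increases $3n+t$. Each of them either lowers $n+t$ by exactly $2$, or preserves $n+t$ and lowers $n$. So the procedure ends. If it ends with $n+t=8$, then $2n\leqslant14$ and $t\geqslant1$, and \eqref{seven} applies. This proves Theorem~\ref{class}, and with it Theorem~\ref{A}.\hfill$\square$

\end{document}
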